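\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fall}{F_{\forall}}
\newcommand{\Fone}{F_{1}}
\newcommand{\Fpos}{F_{>0}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cP}{\textsc{p}}
\newcommand{\npconp}{\textsc{np}~$\cap$~co-\textsc{np}}
\newcommand{\exptime}{\textsc{exptime}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\old}{\mathrm{old}}

\title{Emptiness of zero automata is P-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zero and nonzero automata are parity automata on infinite trees with extra probabilistic constraints. Their emptiness problem was known to be in \npconp. We reduce it to a single parity game of polynomial size. With the recent polynomial-time algorithms for parity games, this shows that the problem is \cP-complete. The reduction allows an adversary, and it extends to unrelated priority orders and to probability thresholds. It also determines the complexity of two further problems: whether a nondeterministic or alternating nonzero automaton accepts a regular tree is \exptime-complete, and satisfiability of \textsc{ctl}$^*$ with qualitative probabilistic quantifiers is 2-\exptime-complete.
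\end{abstract}

\section{Introduction}

In this paper we determine the complexity of emptiness for \emph{zero} and \emph{nonzero} automata. The former were defined by Bojańczyk~\cite{Boj} to capture \textsc{tmso}+$\mathsf{zero}$, a probabilistic variant of \textsc{mso} on the binary tree. The latter are an equivalent model due to Bojańczyk, Gimbert and Kelmendi~\cite{BGK}. A run of a nonzero automaton has to meet three requirements:
\begin{itemize}
\item[a)] all branches satisfy a parity condition;
\item[b)] a random branch almost surely satisfies a second parity condition, based on the same order of the states;
\item[c)] from every node whose state lies in a distinguished set, a random branch stays in that set forever with positive probability.
\end{itemize}

The main theorem of~\cite{BGK} places emptiness in \npconp. Its proof uses a parity game, the \emph{jumping game}, which has exponentially many positions, so a polynomial-time solver for parity games does not apply to it directly. Fournier and Gimbert~\cite{FG} obtained polynomial time when a) is a Büchi condition. They also introduced alternating nonzero automata, whose emptiness was later shown to be undecidable~\cite{Qual}.

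Related objectives have been studied for Markov decision processes. Berthon, Randour and Raskin~\cite{BRR} combine a sure parity condition with an almost-sure or threshold one. Berthon, Guha and Raskin~\cite{BGR} add positive-probability objectives, and their algorithm for one sure condition is polynomial relative to parity games. These objectives are evaluated at the initial state, whereas c) applies throughout the run. With an adversary, two arbitrary parity conditions, one sure and one almost-sure, give a co-\textsc{np}-complete problem~\cite{CP}. It is in \npconp\ when one of them has fixed index~\cite{DG}.

We prove the following.
\begin{enumerate}
\item[i)] Emptiness of nonzero automata is equivalent to solving parity games, under logarithmic-space many-one reductions. Emptiness of zero and nonzero automata is therefore \cP-complete.
\item[ii)] The reduction works for two-player stochastic games with conditions a)--c), provided that the almost-sure parity condition implies the sure one. No bound on the indices is needed.
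\item[iii)] Emptiness stays in \cP\ if a) and b) use unrelated orders. It also stays in \cP\ if probability~$1$ in b) is replaced by any rational threshold.
\item[iv)] Whether a nonzero automaton accepts a regular tree is \exptime-complete, for both nondeterministic and alternating automata. Decidability was previously considered in~\cite{MMB}, for nondeterministic automata without c).
\item[v)] Satisfiability of \textsc{ctl}$^*$ with the quantifiers $\exists,\forall,\mathbb P_{>0},\mathbb P_{=1}$ is 2-\exptime-complete. The best upper bound we know of was 3-\textsc{nexptime}~$\cap$~co-3-\textsc{nexptime}~\cite{FG}.
\end{enumerate}

The claims of membership in \cP\ rely on the 2026 preprints that solve parity games in polynomial time (Theorem~\ref{thm:parity}). The reductions, and results iv) and v), are independent of them. A recent conditional algorithm for black-box nested fixpoints~\cite[Section~3.6]{JC} offers another route from the jumping game to polynomial time, but it does not supply the local many-one reduction on which iv) depends.

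Our game combines the jumps of~\cite{BGK} with a variant of the gadget of Chatterjee, Jurdziński and Henzinger~\cite{CJH03}, which replaces a coin toss by a deterministic game. We modify the gadget so that it also checks c), and we play it between the jumps. The idea of restarting a strategy rarely enough to preserve an almost-sure condition appears in~\cite{BGK,BRR,DG}.

Section~\ref{sec:defs} gives the definitions and states i) and ii). Section~\ref{sec:auction} deals with conditions b) and c), and Section~\ref{sec:jump} adds a). Sections~\ref{sec:ext}, \ref{sec:regular} and~\ref{sec:logic} prove iii), iv) and v).

\section{Nonzero automata and nonzero games}\label{sec:defs}

\paragraph*{Nonzero automata.}
A tree is a labelling of $\{0,1\}^*$. A random branch is drawn by independent tosses of a fair coin.

\begin{definition}[\cite{BGK}]
A \emph{nonzero automaton} has a finite totally ordered set of states $Q$, a finite alphabet $\Sigma$, transitions $\delta\subseteq Q\times\Sigma\times Q^2$, and sets $\Fall,\Fone,\Fpos\subseteq Q$. Its initial state is the largest state. The \emph{limsup} of a branch of a run is the largest state occurring infinitely often on it. A run from the initial state is \emph{accepting} if it is
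\begin{itemize}
\item \textbf{surely accepting:} the limsup of each branch is in $\Fall$;
\item \textbf{almost-surely accepting:} the limsup of a random branch is in $\Fone$ with probability $1$;
\item \textbf{nonzero accepting:} from each node with state in $\Fpos$, a random branch sees only states in $\Fpos$ with positive probability.
\end{itemize}
\end{definition}

We need only two facts about zero automata. They include parity tree automata, and each of them can be converted in polynomial time into a nonzero automaton of quadratic size with the same language~\cite[Section~3]{BGK}.

\paragraph*{Parity games.}
The players are Eve and Adam. Moves emit priorities, $0$ by default, and Eve wins if the largest priority emitted infinitely often is even. We say that even numbers have Eve's parity and odd numbers have Adam's. From each position, one of the players has a positional winning strategy~\cite{EJ}. We quote the following result in the explicit form given by Comin. His proof refines a search procedure of OpenAI. Polynomial time for parity games is also credited to Fijalkow and to Hajiaghayi and Mittal; see~\cite{Comin,JC}.

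\begin{theorem}[{\cite[Theorem~1]{Comin}}]\label{thm:parity}
Parity games can be solved in deterministic polynomial time.
\end{theorem}

\paragraph*{Nonzero games.}
A \emph{nonzero game} $G$ is a finite directed graph without dead ends, possibly with parallel edges. Its vertex set $V$ is divided into vertices of Eve, vertices of Adam and random vertices. A random vertex has exactly two outgoing edges, each taken with probability $\frac12$. The game comes with maps $\Omega,\Lambda:V\to\{0,\dots,d\}$, where $d\ge1$, and a set $N\subseteq V$. An infinite path \emph{satisfies} $\Omega$ if the limsup of $\Omega$ along it is even, and likewise for $\Lambda$. The game is \emph{nested} if every infinite path that satisfies $\Lambda$ also satisfies $\Omega$.

Strategies are deterministic and see the whole sequence of edges played. A $\sigma$-play is a path consistent with $\sigma$. A strategy $\sigma$ of Eve is \emph{winning} from a vertex if, from that vertex and against every strategy $\tau$ of Adam,
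\begin{itemize}
\item[(S)] every $(\sigma,\tau)$-play satisfies $\Omega$;
\item[(A)] the play satisfies $\Lambda$ with probability $1$;
\item[(N)] after every finite $(\sigma,\tau)$-play ending in $N$, the play stays in $N$ forever with positive probability.
\end{itemize}
It is \emph{weakly winning} if (A) and (N) hold. For a finite $\sigma$-play $\pi$, let $\sigma_\pi$ be the strategy that behaves as $\sigma$ does after $\pi$. It inherits each of the three properties from $\sigma$.

An infinite path is \emph{fair} if, for every random vertex that it visits infinitely often, it takes both outgoing edges infinitely often. We may attach to each random vertex its own sequence of independent fair bits, the $j$-th visit reading the $j$-th bit. This does not change the law of the play, and it shows that the play is almost surely fair under all strategies.

\paragraph*{The main results.}

\begin{theorem}\label{thm:games}
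Given a nested nonzero game $G$ and a vertex $v$, one can compute in logarithmic space a parity game $J(G)$ and a position from which Eve wins $J(G)$ if and only if she wins $G$ from $v$. The game $J(G)$ has size $O(d^2|G|)$ and priorities at most $2d+5$.
\end{theorem}

\begin{theorem}\label{thm:main}
Emptiness of nonzero automata and solving parity games are equivalent under logarithmic-space many-one reductions. Emptiness is \cP-complete for nonzero automata and for zero automata.
\end{theorem}

\begin{proof}
An automaton defines a game without vertices of Adam. Eve's vertices are the states. From $q$ she moves to a transition $(q,a,r_0,r_1)$, which is a random vertex with edges to $r_0$ and $r_1$. Let $N$ consist of the states in $\Fpos$ and their outgoing transitions. If $q$ is the $j$-th state in the order, counting from $0$, set $\Omega(q)=2j$ when $q\in\Fall$ and $\Omega(q)=2j+1$ otherwise. Define $\Lambda$ in the same way from $\Fone\cap\Fall$. Transitions inherit the priorities of their source, and states without transitions lead to a sink with $\Omega=\Lambda=1$.

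This game is nested, and Eve's winning strategies from the initial state are exactly the accepting runs together with their input trees. So Theorem~\ref{thm:games}, proved in Section~\ref{sec:jump}, reduces nonemptiness to a parity game.

Conversely, the automata with $\Fone=Q$ and $\Fpos=\emptyset$ are parity tree automata. Parity games reduce to their nonemptiness in the usual way: make the outdegree two, and let Eve choose a transition and Adam a direction. Parity games reduce to their own complement by exchanging the players, and they are \cP-hard because they include alternating reachability. Theorem~\ref{thm:parity} and the two facts on zero automata complete the proof.
\end{proof}

Without Theorem~\ref{thm:parity}, the reduction already gives \textsc{up}~$\cap$~co-\textsc{up} by~\cite{Jur} and quasi-polynomial time by~\cite{Calude}.

\section{From coin tosses to auctions}\label{sec:auction}

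In this section we describe weak winning by a parity game. The map $\Omega$ plays no role.

\paragraph*{The auction game.}
Let $L$ be the least even number with $L\ge d+2$. An \emph{exit} is an edge from $N$ to $V\setminus N$. The parity game $B(G)$ is played in rounds, each of which crosses one edge of $G$. A round at $v$ first emits $\Lambda(v)$.
\begin{itemize}
\item If $v$ belongs to a player, that player picks the edge.
\item If $v$ is random, the prices $L,L-1,\dots,0$ are offered in this order, even prices to Adam and odd prices to Eve, until one is accepted. Adam must accept the price $0$. The player who \emph{buys} at price $i$ emits priority $i$ and picks the edge.
\end{itemize}
An exit is \emph{legal} only if Adam picks it after buying at price $L$. Any other exit, whoever picks it, sends the game to a sink where Eve loses. The game $B(G)$ has size $O(d|G|)$.

\paragraph*{Example.}
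Let $v\in N$ be a random vertex with a self-loop and an exit, so that (N) fails at $v$. Adam declines the price $L$. If Eve buys at $L-1$, she must take the loop, and doing so forever loses. If she declines, Adam buys at $L-2$ and takes the exit, and she loses again.

\medskip
Fix a positional strategy $s$ of a player $P$ that wins $B(G)$ from $v_0$. Let $\Gamma_s$ be the subgraph of $G$ formed by $v_0$ and the edges crossed in $s$-plays from $v_0$, illegal exits excepted. For a random vertex $v$ of $\Gamma_s$, let $\ell(v)$ be the largest price that $s$ accepts at $v$, or $-1$ if there is none. This number has the parity of $P$'s opponent. Call $v$ \emph{expensive} if $\ell(v)=L$, which is possible only when $P$ is Adam. At a random vertex that is not expensive, the opponent can buy at price $\ell(v)+1$. If $\ell(v)\ge0$, the opponent can also let $P$ buy at price $\ell(v)$.

\begin{lemma}\label{lem:fair}
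On a fair path of $\Gamma_s$ with finitely many visits to expensive vertices, the limsup of $\Lambda$ has the parity of $P$.
\end{lemma}

\begin{proof}
Let $H$ be the graph of the edges taken infinitely often. It is strongly connected, has no expensive vertex, and contains both edges of each of its random vertices. Suppose that $p=\max_H\Lambda$ has the opponent's parity. We show how the opponent defeats $s$, after first driving the play to $H$.

We may disregard illegal exits. If $P$ is Eve, an illegal exit already defeats $s$. If $P$ is Adam, all exits of $\Gamma_s$ start at expensive vertices, so $H$ has none.

Suppose first that $\ell(v)<p$ for all random vertices $v$ of $H$. By parity, $\ell(v)+1<p$. The opponent buys at each such $v$ at price $\ell(v)+1$, and repeats a closed walk through all of $H$. The limsup of the priorities is $p$.

Otherwise, let $\ell\ge p$ be the maximum of $\ell(v)$ on $H$, and let $M$ be the set of vertices where it is attained. In $M$, the opponent lets $P$ buy at price $\ell$, and the edge picked belongs to $H$. Outside $M$, the opponent follows a shortest path of $H$ to $M$, buying at prices $\ell(v)+1<\ell$. The limsup is $\ell$.

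In both cases the limsup has the opponent's parity, a contradiction.
\end{proof}

\begin{lemma}\label{lem:eve}
Let $s$ be a positional strategy of Eve that wins $B(G)$ from $v_0$. Let $\sigma$ be the positional strategy in $G$ that makes the same choices at Eve's vertices. Then, starting from $v_0$:
\begin{enumerate}
\item every $\sigma$-play is the path crossed by some $s$-play;
\item every fair $\sigma$-play satisfies $\Lambda$;
\item from every vertex of $N$ reached by a $\sigma$-play, and against every strategy of Adam, the play stays in $N$ forever with probability at least $2^{-|V|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, let Adam always buy at price $L$. No illegal exit occurs, since $s$ is winning. The second item follows by Lemma~\ref{lem:fair}.

For the third, call a random vertex $u\in N$ of $\Gamma_s$ \emph{critical} if $\ell(u)=L-1$. Let $\Gamma'$ consist of the edges of $\Gamma_s$ with source in $N$, where at a critical vertex we keep only the edge that $s$ picks after buying at $L-1$. Adam can have any edge of $\Gamma'$ crossed without paying $L$, because at a non-critical random vertex he can buy at a price at most $L-2$.

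As $s$ is winning, it follows that $\Gamma'$ contains no exit. It also follows that no cycle of $\Gamma'$ contains a critical vertex, since repeating it would give limsup $L-1$. So a path of $\Gamma'$ visits each critical vertex at most once. With probability at least $2^{-|V|}$, the next bit attached to every critical vertex selects the edge that we kept. The play then stays in $\Gamma'$, hence in $N$.
\end{proof}

\begin{lemma}\label{lem:adam}
If Eve has a weakly winning strategy from $v_0$ in $G$, then she wins $B(G)$ from $v_0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be weakly winning, and suppose that Adam has a positional strategy $s$ winning $B(G)$ from $v_0$. Let $\tau$ be the strategy in $G$ that copies $s$ at Adam's vertices.

No cycle of $\Gamma_s$ contains an expensive vertex, since Eve could repeat it and obtain limsup $L$. So among the finite $(\sigma,\tau)$-plays that are paths of $\Gamma_s$, we can choose one, $\pi$, with the largest number of edges leaving expensive vertices. No $(\sigma,\tau)$-play in $\Gamma_s$ that extends or equals $\pi$ ends at an expensive vertex. Otherwise we could append the edge picked there by $s$, contradicting maximality.

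At a vertex of $\Gamma_s$ that is not expensive, every edge that is consistent with $\tau$ and is not an exit belongs to $\Gamma_s$. Thus after $\pi$, and until it takes an exit, the $(\sigma,\tau)$-play stays in $\Gamma_s$ and avoids expensive vertices. If it cannot reach $N$ in this way, it never takes an exit. If it can, then by (N) it has positive probability of reaching $N$ and staying there.

In both cases, with positive probability the play is an infinite path of $\Gamma_s$ with finitely many visits to expensive vertices. It is almost surely fair, and then it violates $\Lambda$ by Lemma~\ref{lem:fair}. This contradicts (A).
\end{proof}

\section{Emptiness of nonzero automata is a parity game}\label{sec:jump}

In this section we prove Theorem~\ref{thm:games}. In the jumping game of~\cite{BGK}, one player describes a whole run in a single move and the other jumps to one of its nodes. We let Eve reveal her strategy one edge at a time, and we use auctions to check that it is weakly winning.

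\paragraph*{The game $J(G)$.}
Let $G^\times$ have vertices $(v,m)$ with $v\in V$ and $0\le m\le d$. Each edge $v\to w$ of $G$ gives edges
\[
(v,m)\to\bigl(w,\max(m,\Omega(v))\bigr).
\]
The owner, the priorities and membership in $N$ are those of the first component. We identify paths of $G$ from $v$ with paths of $G^\times$ from $(v,0)$.

The game $J(G)$ is $B(G^\times)$ with one more rule. When a round ends at $(w,m)$ without an illegal exit, Adam may \emph{jump}. A jump emits priority $L+2+m$, and the next round then starts at $(w,0)$.

Jump priorities exceed all others, and $L+2+m$ has the parity of $m$. The game has size $O(d^2|G|)$ and priorities at most $2d+5$, and it is computable in logarithmic space. Theorem~\ref{thm:games} therefore follows from Lemmas~\ref{lem:complete} and~\ref{lem:sound} below.

\begin{lemma}\label{lem:complete}
If Eve wins $G$ from $v$, then she wins $J(G)$ from $(v,0)$.
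\end{lemma}

\begin{proof}
Let $\sigma$ be winning in $G$. Eve maintains a finite $\sigma$-play $\pi$, initially of length zero. At the start and after each jump, the position will be $(u,0)$, where $u$ is the last vertex of $\pi$.

Let $G'$ be the subgraph of $G^\times$ formed by the edges of the $\sigma_\pi$-plays from $(u,0)$. It contains all edges leaving those of its vertices that are random or belong to Adam. It is thus a nonzero game in which $\sigma_\pi$ is weakly winning. By Lemma~\ref{lem:adam}, Eve wins $B(G')$ from $(u,0)$. This game only restricts her own moves, so she can follow a winning strategy for it until the next jump.

Suppose that Adam jumps from $(w,m)$. This vertex is the target of an edge of $G'$. Hence some $\sigma_\pi$-play $\pi'$ of positive length ends in $w$, and $m$ is the maximum of $\Omega$ on $\pi'$ without its last vertex. Eve replaces $\pi$ by $\pi\pi'$.

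If there are finitely many jumps, Eve wins the last auction game, hence the play. Otherwise the paths $\pi$ converge to an infinite $\sigma$-play. The limsup of $\Omega$ on it is the limsup of the values $m$ at the jumps, and it is even by (S).
\end{proof}

For the converse we need a test that enforces fairness and seldom fails. Fix an integer $c\ge1$. For each random vertex, cut the sequence of tosses made there into consecutive blocks of lengths $c+1,c+2,\dots$. A play \emph{fails the test} as soon as it completes a block whose tosses are all equal.

\begin{lemma}\label{lem:test}
An infinite play that never fails the test is fair. In a game with $n$ vertices, under any strategies, the test fails with probability at most $2n2^{-c}$.
\end{lemma}

\begin{proof}
If the test never fails, a random vertex visited infinitely often has infinitely many blocks containing both outcomes. The probability that some block of some attached bit sequence is constant is at most $n\sum_{i\ge1}2^{1-c-i}=2n2^{-c}$.
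\end{proof}

\begin{lemma}\label{lem:sound}
If $G$ is nested and Eve wins $J(G)$ from $(v,0)$, then she wins $G$ from $v$.
\end{lemma}

\begin{proof}
Let $s$ be a positional winning strategy, and let $W\ni v$ be the set of vertices $u$ such that $s$ wins from $(u,0)$. Since Adam need not jump, $s$ also wins $B(G^\times)$ from these positions. Let $\sigma^\times$ be the positional strategy in $G^\times$ given by Lemma~\ref{lem:eve}. Let $n$ be the number of vertices of $G^\times$, and choose $c$ with $2n2^{-c}\le2^{-n-1}$.

Eve plays in \emph{phases}. In a phase starting at $u\in W$, she follows $\sigma^\times$ from $(u,0)$ and runs a fresh test on the resulting play of $G^\times$. If the test fails, at some vertex $(w,m)$, she starts a new phase at $w$. By Lemma~\ref{lem:eve}(1), the finished phase is the path crossed by an $s$-play, at the end of which Adam can jump to $(w,0)$. So $w\in W$, and the strategy is well defined.

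\emph{Condition (S).} If there are infinitely many phases, we obtain an $s$-play of $J(G)$ with one jump per phase. The limsup of the values $m$ at the ends of the phases is therefore even, and it equals the limsup of $\Omega$. Otherwise the last phase is a fair $\sigma^\times$-play. It satisfies $\Lambda$ by Lemma~\ref{lem:eve}(2), and it satisfies $\Omega$ because $G$ is nested.

\emph{Condition (A).} Given the past, each phase ends with probability at most $\frac12$. So almost surely there is a last phase, and we have just seen that it satisfies $\Lambda$.

\emph{Condition (N).} Fix a strategy of Adam. Up to the end of the current phase, the play coincides with one in which Eve follows $\sigma^\times$ forever. By Lemmas~\ref{lem:eve}(3) and~\ref{lem:test}, a phase that starts in $N$ lasts forever and stays in $N$ with probability at least $2^{-n}-2^{-n-1}>0$.

Now take any finite play ending in $N$. By Lemma~\ref{lem:eve}(3), with positive probability the rest of the current phase stays in $N$. Either this happens with positive probability in a phase that never ends, or some finite continuation inside $N$ reaches the start of a new phase. In the first case we are done, and in the second the previous paragraph applies.
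\end{proof}

\section{Unrelated orders and probability thresholds}\label{sec:ext}

With Adam present, nestedness cannot be dropped from Theorem~\ref{thm:games} unless $\cP=\textsc{np}$: the problem becomes co-\textsc{np}-hard, already for $N=\emptyset$~\cite{CP}. Without Adam it can be dropped. We let Eve guess the limiting behaviour, in the spirit of limit-deterministic automata~\cite{CY}.

\begin{theorem}\label{thm:orders}
A nonzero game without vertices of Adam can be transformed in polynomial time into a nested one with the same winner and with priorities at most $\max(d,3)$. Hence emptiness is in \cP\ for nonzero automata whose sure and almost-sure conditions use two different orders.
\end{theorem}

\begin{proof}
Add to each vertex a \emph{bet} $(a,b)$, which is a pair of even numbers at most $d$, and a bit. Before each move, Eve may change the bet. At a vertex $v$, the new almost-sure priority $\Lambda'$ is defined as follows.
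\begin{itemize}
\item It is $3$ if Eve changes the bet, if $\Omega(v)>a$, or if $\Lambda(v)>b$.
\item Otherwise, if the bit is $1$ and $\Lambda(v)=b$, it is $2$ and the bit becomes $0$.
\item In the remaining cases it is $1$, and the bit becomes $1$ if $\Omega(v)=a$.
\end{itemize}
The vertices that implement this step inherit $\Omega$ and membership in $N$ from $v$. A play satisfies $\Lambda'$ exactly when the bet is eventually constant and equal to $(\limsup\Omega,\limsup\Lambda)$. So the new game is nested, and forgetting the bets turns a winning strategy into a winning strategy of the original game.

Conversely, let $\sigma$ win the original game. Eve follows $\sigma$. At each step she bets on an even pair with the largest conditional probability of being $(\limsup\Omega,\limsup\Lambda)$. Almost surely the true pair is even, and by Lévy's zero--one law its conditional probability tends to $1$. So the bet almost surely stabilises on the true pair. Conditions (S) and (N) are unaffected.
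\end{proof}

The next theorem extends the threshold results of~\cite{BRR} to condition c).

\begin{theorem}\label{thm:threshold}
Given a nonzero automaton and a rational $p$, one can decide in polynomial time whether it has a surely and nonzero accepting run from the initial state whose limsup lies in $\Fone$ with probability at least $p$. The same holds for probability greater than $p$.
\end{theorem}

\begin{proof}
Call a run, with any root state, \emph{admissible} if it is surely and nonzero accepting. Using Theorem~\ref{thm:games}, delete the states that have no admissible run. Also delete the transitions from $\Fpos$ whose two targets are outside $\Fpos$. No admissible run is lost. If the initial state $q_0$ is deleted, the answer is negative.

Put $F=\Fone\cap\Fall$. Let $\val(q)$ be the maximal probability of having limsup in $F$, over \emph{all} runs of the remaining automaton from $q$. This is the value of a Markov decision process with a parity objective. It is computable in polynomial time, and some choice of one transition per state attains it from every state~\cite{CJH04}. Let $Z=\{q:\val(q)=0\}$.

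\emph{Admissible runs approach $\val(q_0)$.} Take the run given by the optimal choice of transitions, and apply the test of Lemma~\ref{lem:test} to the tosses made at each state. Cut each branch as soon as it reaches $Z$ or fails the test, and graft an admissible run at the cut.

An uncut branch is fair. The states that it visits infinitely often thus form a bottom component of the finite Markov chain. This component has positive value, so its maximum is in $F$. Hence the new run is surely accepting. In the optimal run, almost no branch with limsup in $F$ meets $Z$. So the uncut branches have probability at least $\val(q_0)-2|Q|2^{-c}$, where $c$ is arbitrary.

For the nonzero condition, fix for each state of $\Fpos$ a direction in which its chosen transition leads to $\Fpos$. Start from a node above the cut with state in $\Fpos$, and follow these directions. The resulting branch is not fair, so it is cut, at a node with state in $\Fpos$. The run grafted there supplies the positive probability.

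This settles every case except the non-strict threshold $p=\val(q_0)$.

\emph{Attaining $\val(q_0)$.} Call a transition $(q,a,r_0,r_1)$ \emph{tight} if $2\val(q)=\val(r_0)+\val(r_1)$. We claim that a run attains $\val(q_0)$ if and only if it uses only tight transitions and almost surely has limsup in $F\cup Z$.

If it attains the value, all its subruns are optimal. Its transitions are then tight, and the value of the current state is the conditional probability of having limsup in $F$. By Lévy's law, this value tends to $0$, and so is eventually $0$, on almost every branch with limsup outside $F$.

Conversely, tight transitions make the value of the current state a martingale with finitely many values. It is almost surely eventually equal to the value of the limsup. This limit has expectation $\val(q_0)$, is at most $1$, and vanishes on $Z$. So the limsup is in $F$ with probability at least $\val(q_0)$.

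By the claim, it remains to test emptiness of the automaton restricted to tight transitions, with $F\cup Z$ in place of $\Fone$.
\end{proof}

\section{Accepting a regular tree is EXPTIME-complete}\label{sec:regular}

A tree is \emph{regular} if it has finitely many distinct subtrees. In an \emph{alternating} nonzero automaton~\cite{FG}, each state belongs to Eve or to Adam and has at least one transition on each letter. The owner picks either a local transition, which changes only the state, or a transition $(q,a,r_0,r_1)$, after which a coin selects the child. Both players see all moves. A tree is accepted if Eve can ensure (S), (A) and (N), with $\Omega,\Lambda,N$ defined as in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:regular}
From an alternating nonzero automaton one can compute in polynomial time an alternating parity tree automaton that accepts the same regular trees. Deciding whether some regular tree is accepted is \exptime-complete. The lower bound holds for nondeterministic nonzero automata in which $\Fone=\Fall$ defines a Büchi condition.
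\end{theorem}

The passage from a local gadget to an alternating automaton follows the treatment of finite-memory strategies in~\cite{CDNV}.

\begin{proof}[Proof of the translation and the upper bound]
Let $t$ be regular, with set of subtrees $X$. The acceptance game on $t$ is an unfolding of a finite nested nonzero game $G_t$, whose vertices pair an element of $X$ with a state or a transition.

A position of $J(G_t)$ consists of an element of $X$ and of control information: a state or transition, the number $m$, and the stage of the round. The control information ranges over a set of polynomial size that does not depend on $t$. Its updates, the owners and the priorities depend only on the control information and the current letter. A move either keeps the current subtree or passes to a child.

These rules define an alternating parity automaton with local moves, whose acceptance game on $t$ is an unfolding of $J(G_t)$. By Theorem~\ref{thm:games}, the two automata agree on $t$. The new automaton accepts a regular tree if and only if it is nonempty~\cite{Rabin}, and this is decidable in exponential time~\cite{Vardi}.
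\end{proof}

\begin{proof}[Proof of the lower bound]
It is \exptime-hard to decide whether automata $\mathcal A_1,\dots,\mathcal A_k$ on finite trees accept a common tree~\cite{Seidl}. We may assume that the trees are full binary trees, with inner labels in $\Sigma$ and leaves labelled $\#\notin\Sigma$. We may also assume that the automata are top-down with disjoint state sets, that $\mathcal A_i$ starts in a state $\iota_i$, and that it accepts by labelling exactly the leaves with a state $g_i\ne\iota_i$ that has no transitions.

Our automaton reads infinite trees over $\Sigma\cup\{\#\}$. It has the states and transitions of all the $\mathcal A_i$, new states $h_1,\dots,h_k$ and $e_1,\dots,e_{k+1}$, and the transitions
\[
(x,\#,\iota_i,h_i)\quad\text{and}\quad(x,\#,\iota_i,e_{i+1})\qquad\text{for $i\le k$ and $x\in\{e_i,g_i,h_i\}$}.
\]
The state $e_{k+1}$ loops on every letter. \emph{Mode $i$} consists of $h_i$ and the states of $\mathcal A_i$, and $\Fpos$ is the union of the modes. A branch can leave mode $i$ only through $e_{i+1}\notin\Fpos$. Let $\Fall=\Fone=\{g_1,\dots,g_k,e_{k+1}\}$. Place these states above all others except the initial state $e_1$, which occurs only at the root.

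Suppose that all the $\mathcal A_i$ accept a finite tree $b$. Let $t$ be the regular tree whose root is labelled $\#$, whose right subtree is $t$, and whose left subtree is $b$ with each leaf replaced by $t$. On the copies of $b$, use accepting runs of the $\mathcal A_i$. Below a node of depth $j$ with state $e_i$ or $g_i$, where $i\le k$, label the next $j+1$ nodes to the right with $h_i$, and the following one with $e_{i+1}$.

Every branch then visits $\Fall$ infinitely often. From a node with state $g_i$, the probability of leaving mode $i$ is at most $\sum_{j\ge0}2^{-j-2}=\frac12$. Every node in mode $i$ has a path inside mode $i$ to such a node. So the run is accepting.

Conversely, consider an accepting run on a tree with $K$ distinct subtrees. The \emph{block} of a $\#$-node is its left subtree, cut at the first $\#$ on each branch. A $\#$-node in mode $i$ has state $g_i$ or $h_i$. Its block is finite, by the sure condition and König's lemma, and it is accepted by $\mathcal A_i$.

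Take any node in mode $i$. By the nonzero condition and Lévy's law, it has a descendant $w_i$ from which the probability of staying in mode $i$ exceeds $1-2^{-K}$. All nodes within distance $K$ below $w_i$ are therefore in mode $i$. Every subtree occurring below $w_i$ already occurs within that distance. Hence $\mathcal A_i$ accepts the blocks of \emph{all} $\#$-nodes below $w_i$.

Some $\#$-node below $w_i$ is in mode $i$, and by the sure condition its rightmost branch reaches $e_{i+1}$. If $i<k$, this gives a node in mode $i+1$ below $w_i$. Starting from the left child of the root, we thus find $w_1,\dots,w_k$, each below the previous one. The block of a $\#$-node below $w_k$ is accepted by all the $\mathcal A_i$.
\end{proof}

Formulas of \textsc{tmso}+$\mathsf{zero}$ translate effectively into zero automata~\cite{Boj}, so we also obtain the following.

\begin{corollary}
It is decidable whether a formula of \textsc{tmso}+$\mathsf{zero}$ holds in some regular tree.
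\end{corollary}

\section{Qualitative probabilistic CTL* is 2-EXPTIME-complete}\label{sec:logic}

State formulas are Boolean combinations of atomic propositions and of \emph{claims} $\exists\varphi$ and $\mathbb P_{>0}\varphi$, where $\varphi$ is an \textsc{ltl} formula whose atoms are state formulas. We call the second kind of claim \emph{probabilistic}. The quantifiers $\forall$ and $\mathbb P_{=1}$ are obtained by negation. Models are countable labelled Markov chains, and paths follow transitions of positive probability.

\begin{theorem}\label{thm:logic}
Satisfiability for this logic is 2-\exptime-complete.
\end{theorem}

The lower bound holds already for \textsc{ctl}$^*$~\cite{VS}. For the upper bound, fix a state formula $\psi$. A \emph{type} is a set of claims and atomic propositions of $\psi$. We read the path formula $\varphi_c$ of a claim $c$ as an \textsc{ltl} formula over types. A \emph{mark} is either blank or a pair $(c,\new)$ or $(c,\old)$. Let $\alpha$ be the conjunction of
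\[
\mathsf G(\neg c\to\neg\varphi_c)\ \text{ for existential $c$},\qquad
\mathsf G\bigl((\mathsf X(c,\new)\wedge\mathsf{XXG}(c,\old))\to\varphi_c\bigr)\ \text{ for all $c$}.
\]
Let $\beta$ be the conjunction of $\mathsf G(\neg c\to\neg\varphi_c)$ for probabilistic $c$.

A \emph{certificate} is a countable Markov chain in which each state is labelled by a type and a mark. All states must be reachable from an unmarked initial state whose type makes $\psi$ true, and the following must hold.
\begin{enumerate}
\item A state has a successor marked $(c,\new)$ for every claim $c$ in its type. It has a successor marked $(c,\old)$ if and only if its own mark is $(c,\new)$ or $(c,\old)$.
\item Every path from the initial state satisfies $\alpha$, and almost every one satisfies $\beta$.
\item From a state marked $(c,\old)$ with $c$ probabilistic, there is positive probability that all later states have this mark.
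\end{enumerate}

\begin{lemma}\label{lem:cert}
The formula $\psi$ is satisfiable if and only if it has a certificate.
\end{lemma}

\begin{proof}
In a certificate, condition~2 shows that a claim absent from the type of a state fails there, with $\varphi_c$ read over types. Suppose that $c$ is present. By condition~1, some path from this state continues with the marks $(c,\new)(c,\old)^\omega$. If $c$ is probabilistic, such paths have positive probability by condition~3. They satisfy $\varphi_c$ by condition~2. By induction on subformulas, the types record the true claims, so the certificate is a model.

Conversely, unfold a model into a tree and label its nodes with their true types. For each node $x$ and each claim $c$ in its type, choose a subtree $T_{x,c}$ without leaves, rooted at $x$, all of whose branches satisfy $\varphi_c$. For existential $c$, take a single path. For probabilistic $c$, inner regularity gives a closed set of such branches with positive probability, and we keep the nodes below which this set has positive probability.

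A state of the certificate is a node $y$ with a \emph{tag}. The tag is either blank or a pair $(x,c)$ with $y\in T_{x,c}\setminus\{x\}$. In the second case the mark is $(c,\new)$ if $y$ is a child of $x$, and $(c,\old)$ otherwise. From a node $y$ of depth $j$, the chain moves as follows.
\begin{itemize}
\item It draws a child $z$ of $y$ as in the model.
\item If the type of $y$ contains a claim, then independently, with probability $2^{-j-1}$, it replaces the tag by $(y,c)$ for a uniformly chosen such claim $c$.
\item It erases the tag if $z$ is outside the corresponding subtree.
\end{itemize}
Keep the states reachable from the root with blank tag. Condition~1 holds by construction. Forgetting tags preserves paths and their law, and a path marked $(c,\new)(c,\old)^\omega$ stays in one subtree $T_{x,c}$. This gives condition~2. Condition~3 follows from the choice of $T_{x,c}$ and from $\prod_j(1-2^{-j-1})>0$.
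\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logic}]
Take deterministic parity automata for $\alpha$ and $\beta$ with doubly exponentially many states and exponentially many priorities~\cite{Pit}, all at least $2$. We build a nonzero game without Adam in which Eve constructs a certificate.

A \emph{main} vertex stores a label and the states of the two automata after reading it. These states give its priorities $\Omega$ and $\Lambda$. Eve begins by choosing an initial label. Between main vertices the play passes through \emph{auxiliary} vertices. These also store a set $R$ of marks, initially those that condition~1 requires among the successors. At an auxiliary vertex Eve has two options.
\begin{itemize}
\item She splits $R$ into two possibly empty parts, and a coin toss selects the new $R$.
\item She moves to the next main vertex. Its mark must be permitted by condition~1, and $R$ must contain no other mark.
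\end{itemize}
Auxiliary vertices, including those where the coin is tossed, have $\Lambda=1$. They have $\Omega=0$ if $R=\emptyset$, and $\Omega=1$ otherwise. A main vertex is in $N$ when its mark is $(c,\old)$ with $c$ probabilistic. Each auxiliary vertex has two copies, one in $N$ and one outside, and Eve decides which is used.

A winning strategy gives a certificate whose states are the finite plays ending in main vertices. By (A), the next main vertex is reached almost surely, so this is a Markov chain. Each required mark follows one sequence of tosses, along which $R\neq\emptyset$. By (S), that sequence ends in a main vertex carrying the mark, which gives condition~1. Condition~2 follows from (S) and (A). Condition~3 follows from (N), because a mark $(c',\old)$ can follow $(c,\old)$ only if $c'=c$.

Conversely, given a certificate, Eve simulates it. By writing the probabilities in binary, she generates each successor distribution with a tree of coin tosses that almost surely ends in a leaf. She routes each required mark to a fixed leaf carrying it. On an infinite sequence of auxiliary vertices, $R$ is therefore eventually empty. With condition~2, this gives (S) and (A). She puts an auxiliary vertex in $N$ exactly when some leaf below it is a main vertex in $N$. Then (N) follows from condition~3.

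Theorems~\ref{thm:orders} and~\ref{thm:games} turn this game into a parity game of doubly exponential size $M$ with exponentially many priorities, say $D$. Zielonka's algorithm~\cite{Zie} solves it in time $M^{O(D)}$, which is doubly exponential.
\end{proof}

\section*{Conclusion}

The probabilistic conditions of zero and nonzero automata cost only a polynomial factor over ordinary parity games, and their emptiness problem is \cP-complete. The complexity does rise, to \exptime, when the accepted tree is required to be regular.

We leave two questions open. One is whether the factor $d^2$ in Theorem~\ref{thm:games} can be removed. The other is the complexity of emptiness when condition c) asks for a prescribed probability at every node, since Theorem~\ref{thm:threshold} treats only a threshold at the root.

\end{document}
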